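\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,cite,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\bf Topological charge of fundamental photon orbits:\\ stable light or a Kerr-like photon shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Light Rings (LRs) of a horizonless ultracompact object come in pairs, and the null energy condition makes one of them stable. We extend the stability theorem from LRs to all Fundamental Photon Orbits (FPOs), and to black holes, in stationary and axisymmetric spacetimes that need not be circular, reflection symmetric or integrable. Gravitational focusing bounds the period of a FPO by the number of caustics it crosses, and this yields a conserved topological charge for each caustic number. Under the null energy and generic conditions, and barring an explicit degeneracy, a horizonless object with any unstable FPO has a stable one. A black hole either has a stable FPO or, like Kerr, has two LRs and at most one unstable FPO per impact parameter. An explicit star, which has no LR at all, illustrates the result.
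\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A sufficiently compact body can hold light in orbit. Unstable photon orbits shape the early ringdown of a merger remnant~\cite{Cardoso} and outline the shadow of a black hole (BH)~\cite{EHT}. Stable ones store radiation and slow down the decay of waves, which may threaten the stability of the body itself~\cite{Keir}.

Much is known about the circular orbits, or \textit{Light Rings} (LRs). Cunha, Berti and Herdeiro assigned them a topological charge. They proved that the non-degenerate LRs of a smooth horizonless object come in pairs, one member being stable if the Null Energy Condition (NEC) holds~\cite{CBH} (see~\cite{Hod} for the degenerate case). Counting theorems followed for BHs~\cite{CH20,GuoGao}, ergoregions~\cite{Ghosh} and other horizon topologies~\cite{Novo}. Recently, Shipley expressed LR stability in terms of the curvature~\cite{Shipley}, and Paithankar and Kolekar considered other theories and dimensions~\cite{PK}. The stability results of~\cite{CBH,Shipley,PK} assume \textit{circularity}, $i.e.$ symmetry under $(t,\varphi)\to(-t,-\varphi)$.

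LRs, however, account for only a few points of the shadow edge of a rotating BH. In Kerr, the rest is due to the spherical photon orbits~\cite{Teo}, whose analogues in other spacetimes are the \textit{Fundamental Photon Orbits} (FPOs)~\cite{FPO}. These have been studied in separable metrics, close to Kerr~\cite{Dyatlov}, by continuation from a LR~\cite{Grover}, and in numerical examples. In the examples, shadow cusps and chaotic lensing tend to be accompanied by stable orbits~\cite{FPO,Chaos,Wang,WeiLiu}. In their review, Cunha and Herdeiro raised the possibility of a topological charge for generic FPO families~\cite[Sec.~2.2]{Review}, and the extension of the stability analysis to FPOs is also left open in~\cite{Shipley}.

Here we construct such a charge. Its main consequence, under the NEC, the null generic condition and a non-degeneracy assumption, is the following alternative (Theorem~\ref{main}):
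\begin{quote}
\textit{Either there is a stable FPO, or the unstable FPOs are as few as possible: none for a horizonless object, and for a BH at most one per impact parameter, in the range bounded by its only two LRs.}
\end{quote}
Neither circularity nor closeness to a known solution is required. Even for LRs this goes beyond~\cite{CBH}, because without circularity the NEC no longer forbids maxima of the effective potential. We show that it makes them stable instead.

Our tools are classical: Fuller's index of periodic orbits~\cite{Fuller}, Bott's mean index~\cite{Bott}, the symplectic form of Sturm theory~\cite{Arnold}, and Herman's last geometric theorem~\cite{FK}. Using curvature to control the index of closed geodesics, and thereby finding non-hyperbolic ones, is a familiar strategy in Riemannian geometry~\cite{BTZ}. The contribution of this paper is to show that null focusing supplies the compactness that Fuller's index needs, and to compute the resulting charges.

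Section~\ref{setup} gives the assumptions, and section~\ref{LR} treats LRs without circularity. The charge of a FPO is built in section~\ref{charge} and applied in section~\ref{stable}, where non-linear stability, cusps and chaos are also discussed. Section~\ref{example} contains a star with stable FPOs and no LR. We close with some remarks in section~\ref{concl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Light rings and fundamental photon orbits}\label{setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Assumptions}

Consider a smooth Lorentzian metric on $\mathbb R\times\Sigma$. For a horizonless object ($N=0$) we take $\Sigma=\mathbb R^3$, and for a BH exterior ($N=1$) the region $r>r_H$ of $\mathbb R^3$. In spherical coordinates, $\bm\zeta=\partial_t$ and $\bm\xi=\partial_\varphi$ are Killing vectors. A \textit{ray} is a future directed null geodesic with tangent $p$, and a dot denotes the derivative in its affine parameter $\lambda$. We assume:
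\begin{itemize}
\item[(H1)] Off the axis, $g_{\varphi\varphi}>0$ and $D\equiv g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}>0$. On the axis, $g_{tt}<0$.
\item[(H2)] For some $r_2$, a ray with $\dot r=0$ at $r\geqslant r_2$ has $\ddot r>0$ there. If $N=1$, then for some $r_1\in(r_H,r_2)$ a ray with $\dot r=0$ at $r\leqslant r_1$ has $\ddot r<0$ there.
\end{itemize}
A ray is \textit{trapped} if it stays for all $\lambda$ in the region $r_1\leqslant r\leqslant r_2$ (with $r_1=0$ if $N=0$). The last assumption is:
\begin{itemize}
\item[(H3)] Every trapped ray has a pair of conjugate points.
\end{itemize}

Condition (H2) encodes the usual boundary behaviour. If the metric is asymptotically flat, so that in Cartesian coordinates it approaches Minkowski with $\partial g=o(1/r)$, then $d^2(r^2)/d\lambda^2=[2+o(1)]\,|\dot{\bf x}|^2>0$. Near a bifurcate Killing horizon with surface gravity $\kappa_H$, co-rotating Gaussian coordinates give
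\[ds^2=dx^2-f^2dt^2+h_{AB}(dy^A+\beta^Adt)(dy^B+\beta^Bdt),\]
with $f=\kappa_Hx+O(x^3)$ and $\beta=O(x^2)$. A ray with $\dot x=0$ then has $\ddot x=\frac12\partial_xg_{\mu\nu}p^\mu p^\nu=-[\kappa_H^2x+O(x^2)]\,\dot t^2<0$, and one takes $r=r_H+x$.

Condition (H3) is the only place where field equations enter. A complete null geodesic has conjugate points if $R_{\mu\nu}p^\mu p^\nu\geqslant0$ along it and its tidal curvature is non-zero somewhere~\cite[Prop.~4.4.5]{HE}. Trapped rays are complete, by the compactness noted below. Hence, in General Relativity,
\[\textrm{NEC}\ +\ \textrm{null generic condition}\quad\Longrightarrow\quad\textrm{(H3)}.\]
In a parallel orthonormal frame of the two dimensional screen $p^\perp/p$, Jacobi fields obey $\ddot Y=-\mathcal RY$, where $\mathcal R$ is symmetric and $\tr\mathcal R=R_{\mu\nu}p^\mu p^\nu$. We use (H3) through its standard consequence that
\begin{equation}
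I[\psi]\equiv\int\left(|\dot\psi|^2-\psi\cdot\mathcal R\psi\right)d\lambda<0\label{index}
\end{equation}
for some compactly supported screen vector field $\psi$.

\subsection{The reduced flow}

By (H1), $\omega\equiv-g_{t\varphi}/g_{\varphi\varphi}$ extends smoothly to the axis and $\bm\zeta+\omega\bm\xi$ is timelike. The constants $E=-p_t$ and $L=p_\varphi$ thus obey $E-\omega L>0$, and $\lambda$ can be normalised so that
\[(E,L)=(\cos\alpha,\sin\alpha),\qquad-\pi<\alpha<\pi .\]
The impact parameter is $\eta=L/E=\tan\alpha$. The angle $\alpha$ has the advantage of covering the rays with $E\leqslant0$ in an ergoregion.

Discard the rays that run along the axis. They are not trapped, since $g_{tt}<0$ keeps their speed along the axis bounded away from zero on compact sets. The isometries generated by $\bm\zeta,\bm\xi$ act freely and properly on the remaining normalised null covectors. The quotient is a smooth 4-manifold $\mathcal P$, carrying the geodesic vector field $X$ and its first integral $\alpha$. The trapped rays form a \textit{compact} invariant set $\mathcal K\subset\mathcal P$.

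A LR is a ray that is an orbit of a combination of $\bm\zeta,\bm\xi$. This is the case precisely when the Hamiltonian vector fields of $g^{\mu\nu}p_\mu p_\nu$, $E$ and $L$ are linearly dependent. Hence LRs are both the zeros of $X$ and the critical points of $\alpha$. Away from them, each level set $\mathcal P_\alpha$ is a smooth energy surface of a Hamiltonian system with two degrees of freedom. This includes $\alpha=0$.

A FPO is a ray that is periodic up to these isometries~\cite{FPO}, and FPOs are counted up to the same isometries. Thus a FPO is either a LR or a periodic orbit of $X$; we call the latter a \textit{proper} FPO. Applying (H2) at the extrema of $r$ shows that all FPOs lie in $\mathcal K$. The Poincar\'e map of a proper FPO within $\mathcal P_\alpha$ preserves area, so its derivative $M$ has unit determinant.

\medskip
\textit{Definition:} a proper FPO is \textit{stable}, \textit{marginal} or \textit{unstable} if $|\tr M|$ is respectively less than, equal to or greater than 2. A LR is \textit{stable} if all its linear perturbations are sums of oscillations with non-zero frequency, \textit{unstable} if one of them grows exponentially, and \textit{marginal} otherwise.

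%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Light rings without circularity}\label{LR}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Effective potential and stability}

Off the axis, with $x^i=(r,\theta)$ and $y^a=(t,\varphi)$, the metric can be written as
\[ds^2=\gamma_{ij}dx^idx^j+g_{ab}(dy^a+\mathcal A^a_idx^i)(dy^b+\mathcal A^b_jdx^j),\]
where $\gamma$ is Riemannian because $D>0$. Hamilton's equations at fixed $E,L$ describe a charged particle on the $(r,\theta)$ plane:
\begin{equation}
\gamma_{ij}\dot x^i\dot x^j+V=0,\qquad\nabla_\lambda\dot x^i=-\tfrac12\partial^iV+B\,\epsilon^i{}_j\dot x^j.\label{motion}
\end{equation}
Here $\epsilon$ is the area form of $\gamma$, and $B\epsilon=p_a\,d\mathcal A^a$ vanishes in circular spacetimes. The potential is that of~\cite{CBH}:
\begin{equation}
V=-\frac{g_{\varphi\varphi}}{D}(E-LH_+)(E-LH_-),\qquad H_\pm=\omega\pm\frac{\sqrt D}{g_{\varphi\varphi}}.\label{V}
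\end{equation}
LRs are the solutions of $V=\nabla V=0$, $i.e.$ the critical points of $H_\pm$, with $\sign L=\pm$.

Let $v_1,v_2$ be the eigenvalues of $\frac12\nabla_i\nabla^jV$ at a LR. Since $d\alpha=0$ there, the linearisation of~\eqref{motion} along orthonormal eigendirections is
\begin{equation}
\ddot x=-v_1x+B\dot y,\qquad\ddot y=-v_2y-B\dot x.\label{lin}
\end{equation}
The screen of a LR projects isometrically onto the $(r,\theta)$ tangent plane, so~\eqref{lin} is the Jacobi equation in a rotating frame. The parallel frame is the one with no first derivative terms. It is reached by setting $x+iy=e^{-iB\lambda/2}(Y^1+iY^2)$, which shows that $\mathcal R$ has eigenvalues $v_{1,2}+B^2/4$. Therefore
\begin{equation}
R_{\mu\nu}p^\mu p^\nu=v_1+v_2+\tfrac12B^2.\label{trace}
\end{equation}
For $B=0$ this is the identity by which~\cite{CBH} excludes maxima of $V$, the \textit{exotic} LRs of~\cite{Review}. The extra term corresponds to the Killing bivector term that circularity removes in~\cite{Shipley}. It allows a maximum to coexist with the NEC.

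The frequencies $\varpi$ of~\eqref{lin} are the roots of
\[\det Q(\varpi)=\varpi^4-(v_1+v_2+B^2)\varpi^2+v_1v_2,\qquad
Q\equiv\begin{pmatrix}\varpi^2-v_1&iB\varpi\\-iB\varpi&\varpi^2-v_2\end{pmatrix}.\]
The same matrix gives the index form of $\psi=(x,y)$ in terms of its Fourier transform:
\[I=\int\left[\dot x^2+\dot y^2+B(x\dot y-y\dot x)-v_1x^2-v_2y^2\right]d\lambda=\int\hat\psi^\dagger Q\,\hat\psi\,\frac{d\varpi}{2\pi}.\]
By~\eqref{index}, $Q(\varpi_0)$ has a negative eigenvalue for some $\varpi_0>0$. Since $Q$ is positive for large $\varpi$, there is a real root $\varpi_1>0$. The other root is $\varpi_2^2=v_1v_2/\varpi_1^2$.

The LR is thus unstable if $v_1v_2<0$ and marginal if $v_1v_2=0$. If $v_1v_2>0$ the frequencies are real and non-zero, and it remains to exclude secular growth. At a minimum, the conserved energy of~\eqref{lin} is positive definite. At a maximum, $\tr Q(\varpi_0)>0$ forces $\det Q(\varpi_0)<0$, so the frequencies are distinct. In both cases the LR is stable.

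A maximum is held in place by gyroscopic stabilisation, in the sense of Thomson and Tait. A local example is the homogeneous plane wave~\cite{Blau}
\[ds^2=-2dt_+dt_-+dx^2+dy^2+\sqrt{10}\,(x\,dy-y\,dx)\,dt_++(x^2+4y^2)\,dt_+^2,\]
with $t_\pm=(t\pm\varphi)/\sqrt2$. The ray $x=y=t_+=0$ has $v_1=-1$, $v_2=-4$ and $B^2=10$. It is an exotic LR with frequencies 1 and 2, although the only possibly non-zero Ricci component, given by~\eqref{trace}, vanishes.

\subsection{Topological charge of a LR}

The charge $w=\sign(v_1v_2)$ of a non-marginal LR is the local degree of the field ${\bf v}=\pm\nabla H_\pm$. The total charge follows from the boundary behaviour, as in~\cite{CH20}.

At any point off the axis, consider the ray with $\dot x^i=0$ and $E=LH_\pm$. By~\eqref{motion} and~\eqref{V}, it has $\ddot r=-L^2{\rm v}^r/\sqrt D$. Hence (H2) gives ${\rm v}^r<0$ for $r\geqslant r_2$ and, if $N=1$, ${\rm v}^r>0$ for $r\leqslant r_1$. Moreover, $\sqrt D/g_{\varphi\varphi}$ is a smooth positive function divided by $\rho=r\sin\theta$, so $\bf v$ points towards the axis when close to it.

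For $N=0$, on the boundary of $\{r\leqslant r_2,\ \rho\geqslant\delta\}$ with $\delta$ small, the linear interpolation between $\bf v$ and $-\partial_\rho$ never vanishes. The degree is $0$. For $N=1$, on the boundary of $[r_1,r_2]\times[\delta,\pi-\delta]$, the same holds with the field $(r_1+r_2-2r)\partial_r+(\theta-\pi/2)\partial_\theta$. The degree is $-1$. We have proved:

\begin{theorem}\label{thmLR}
Under (H1)--(H3), a LR is stable, marginal or unstable according to whether $v_1v_2$ is positive, zero or negative. If no LR is marginal, then for each sign of $L$
\[\#\{\textrm{unstable LRs}\}-\#\{\textrm{stable LRs}\}=N.\]
\end{theorem}

In particular, suppose that all LRs are unstable. Then there are none if $N=0$, and exactly two if $N=1$. We denote their angles by $\alpha_-<0<\alpha_+$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological charge of a FPO}\label{charge}
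%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proper FPOs are harder to count than LRs. There can be infinitely many at a single $\alpha$, and a family could disappear by having its period diverge. Both problems are solved by sorting the orbits according to their caustics.

Below, a \textit{closed orbit} is a proper FPO traversed $m\geqslant1$ times. It is represented by the pairs $(z,T)$ such that $z\in\mathcal P$ lies on it and $T$ is the total period, and $M$ refers to this total period.

\subsection{The caustic number}

Fix a ray that is not a LR. The Killing vector $K=E\bm\xi+L\bm\zeta$ is orthogonal to $p$, so it defines a screen Jacobi field $Y_0$. This field is not identically zero, for otherwise the ray would follow $K$.

A tangent vector to $\mathcal P$ is represented by the Jacobi field $\mathcal Y$ of a family of normalised rays. The product $\mathcal Y\cdot p$ is constant, and we set it to zero by adding a multiple of $E\bm\zeta-L\bm\xi$. The screen part $Y$ of $\mathcal Y$ is then determined up to multiples of $Y_0$. A neighbouring ray has $K\cdot p=\sin\delta\alpha$, and so Killing's equation gives
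\[\delta\alpha=K\cdot\dot{\mathcal Y}-\dot K\cdot\mathcal Y=Y_0\cdot\dot Y-\dot Y_0\cdot Y.\]
If $Y=cY_0$, then $\mathcal Y-cK=(c_0+c_1\lambda)p$. The normalisation forces $c_1=0$, and the tangent vector is $c_0X$. By counting dimensions, the plane transverse to the flow within $\mathcal P_\alpha$ is therefore
\[\mathcal N\equiv\ker d\alpha/\mathbb RX\ \cong\ \{Y:\ Y_0\cdot\dot Y=\dot Y_0\cdot Y\}/\mathbb RY_0.\]

Take a non-zero element of $\mathcal N$. In an oriented parallel frame, form the $2\times2$ matrices
\[A=(Y_0,Y),\qquad Z=\dot A+iA.\]
Since $A^T\dot A$ is symmetric, $A$ describes a twist-free beam, whose \textit{caustics} are the zeros of $\det A$. For the same reason $Z^\dagger Z=\dot A^T\dot A+A^TA$, which is positive definite. Thus $\det Z\neq0$.

The number $\det Z$ is real-linear in $Y$. It is unchanged by $Y\to Y+cY_0$, by rotations of the frame and by the isometries. Hence $Y\mapsto\det Z$ identifies $\mathcal N$ with $\mathbb C$, continuously over all of $\mathcal P$ minus the LRs. Let $\Theta(\lambda)=\arg\det Z$, continued along the ray.

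\medskip
\textit{Definition:} the \textit{caustic number} of a closed orbit of period $T$ is
\[\nu=\lim_{k\to\infty}\frac{\Theta(kT)-\Theta(0)}{k\pi}.\]

This is the Poincar\'e rotation number of $M$ acting on the lines of $\mathcal N$, with the lift supplied by the flow. By the standard properties of rotation numbers~\cite[Sec.~11.1]{KH}, it exists, is independent of $Y$, and is continuous in $(z,T)$. It is multiplied by $m$ when the orbit is traversed $m$ times. Taking $Y$ to be a real eigenvector of $M$, or conjugating $M$ to a rotation when there is none, we find
\begin{equation}
\begin{aligned}
|\tr M|\geqslant2\quad&\Longrightarrow\quad\nu\in\mathbb Z,\quad\sign\tr M=(-1)^\nu,\\
|\tr M|<2\quad&\Longrightarrow\quad\nu\notin\mathbb Z,\quad\tr M=2\cos\pi\nu.
\end{aligned}\label{types}
\end{equation}

\subsection{A bound on the period}

We first check that $\Theta$ counts caustics. The matrix $U=Z\bar Z^{-1}$ is unitary, with $\det U=e^{2i\Theta}$. The Jacobi equation gives
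\[-iU^\dagger\dot U=2\,(\bar Z^{-1})^\dagger\left(\dot A^T\dot A+A^T\mathcal RA\right)\bar Z^{-1}.\]
A non-zero vector $\bar Zc$ is fixed by $U$ exactly when $Ac=0$. On such a vector the above Hermitian form equals $2|\dot Ac|^2>0$. So an eigenvalue of $U$ passes through 1 precisely at a caustic, and always anticlockwise. Since there are two eigenvalues, a segment with $q$ caustics, counted with multiplicity, has
\begin{equation}
\left|\Delta\Theta/\pi-q\right|\leqslant2.\label{count}
\end{equation}
Thus $\nu$ is the mean number of caustics per period.

Next we use focusing. A field $\psi$ satisfying~\eqref{index} for one initial point of $\mathcal K$ also satisfies it for nearby points. As $\mathcal K$ is compact and invariant, there is a length $\ell$ such that \textit{every} open segment of affine length $\ell$ of \textit{every} trapped ray supports a field with $I<0$.

If $A$ were invertible on such a segment, then $S=\dot AA^{-1}$ would be symmetric and satisfy $\dot S+S^2+\mathcal R=0$. Integration by parts would give $I[\psi]=\int|\dot\psi-S\psi|^2d\lambda\geqslant0$, a contradiction. Each such segment therefore contains a caustic. Applying~\eqref{count} to $[0,kT]$ and letting $k\to\infty$, we obtain
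\begin{equation}
T\leqslant\ell\,\nu\qquad\textrm{for every closed orbit.}\label{bound}
\end{equation}
In particular $\nu>0$.

Periods are also bounded below on any compact subset of $\mathcal K$ that contains no LR, since $X\neq0$ there. In short: \textit{a set of closed orbits with bounded $\nu$ that stays away from the LRs has compact closure in the set of closed orbits}.

\subsection{FPOs close to an unstable LR}\label{near}

An unstable LR, at angle $\alpha_*$, emits a Lyapunov family of FPOs~\cite{Grover}. We need the direction and the caustic number of this family.

The exponents of~\eqref{lin} are $\pm\kappa$ and $\pm i\varpi$, with $\kappa,\varpi>0$. By the centre manifold theorem~\cite{Vander}, all orbits that remain in a small neighbourhood of the LR lie on an invariant surface tangent to the oscillatory plane. From~\eqref{motion} and~\eqref{V},
\begin{equation}
\cot|\alpha|-\cot|\alpha_*|=\frac{\sqrt D}{2L^2}\left(\dot x^2+\dot y^2+v_1x^2+v_2y^2\right)+\textrm{higher orders}.\label{quad}
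\end{equation}
This quadratic form is conserved by~\eqref{lin} and has signature $(3,1)$. Conservation implies that the two real eigenvectors are null and orthogonal to the oscillatory plane. They span a plane of signature $(1,1)$, so the form is positive on the oscillatory plane.

The surface is consequently filled with closed level curves of $\alpha$. There is one FPO for each $|\alpha|$ slightly \textit{below} $|\alpha_*|$, and none above. The periods tend to $T_*=2\pi/\varpi$ and the eigenvalues of $M$ tend to $e^{\pm\kappa T_*}$, so these FPOs are unstable.

To find $\nu$, let $Y$ be the expanding eigenvector in $\mathcal N$, so that $\pi\nu=\Theta(T)-\Theta(0)$. Orthonormalise the initial data of $Y_0$ and $Y$, which does not affect $\Theta$, and let the orbit shrink to the LR along a subsequence on which these data converge. The field $Y_0$ is periodic up to the isometries, because $K$ is invariant. It therefore tends to an oscillatory solution of~\eqref{lin}. Modulo that solution, $Y$ tends to the growing one. In the limit,
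\[\det Z=e^{\kappa\lambda}(c_1\cos\varpi\lambda+c_2\sin\varpi\lambda),\qquad c_1,c_2\in\mathbb C.\]
As $\det Z$ never vanishes, the bracket traces an ellipse centred at the origin, and $\Delta\Theta=\pm2\pi$. Since $\nu$ is a positive integer, the family has
\[\nu=2.\]

Finally, an orbit that passes very close to a zero of $X$ remains nearby for a long time. By~\eqref{bound}, any closed orbit with $\nu$ below a given bound that passes close enough to the LR is a member of this family, traversed some number $m$ of times. It then has $\nu=2m$.

\subsection{Charge conservation}

We use Fuller's index in the following form~\cite{Fuller,Chow}. Consider a set of periodic pairs $(z,T)$ of a smooth flow that is compact, contains no equilibrium, and is open among all periodic pairs. Such a set has a rational index, which is additive and vanishes for the empty set. The index is constant in a one-parameter family of flows, provided that the union of the sets is again compact and open. An orbit of multiplicity $m$ with $\det(1-M)\neq0$ has index $\sign\det(1-M)/m$.

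We take this index as the \textit{charge}. For a closed orbit with $\tr M\neq2$ it is
\begin{equation}
w=\frac{\sign(2-\tr M)}{m}.\label{w}
\end{equation}
For each integer $n\geqslant1$, let $W_n(\alpha)$ be the total charge of the closed orbits in $\mathcal P_\alpha$ with $|\nu-n|<\frac12$. We call this set the $n$-th \textit{sector}.

If $\mathcal P_\alpha$ contains no LR and no closed orbit with $\nu=n\pm\frac12$, the sector is open by continuity of $\nu$ and compact by~\eqref{bound}. So $W_n(\alpha)$ is defined, even when its orbits are degenerate or not isolated. The same holds for the union of sectors over a compact interval of such angles. Since $\alpha$ is a submersion away from the LRs, nearby level sets can be identified near $\mathcal K$, and $W_n$ is constant on that interval. Thus \textit{a sector can only gain or lose charge through a LR or through a stable FPO}.

Suppose now that all LRs are unstable and that no FPO is stable. Then $W_n$ can only change at $\alpha_\pm$. It vanishes for $\alpha$ near $\pm\pi$, because $\mathcal K$ is compact. Over a short interval around $\alpha_\pm$, split the sector into the covers of the Lyapunov family and a remainder. Both parts are open, as the family is non-degenerate and accumulates only at the LR. By section~\ref{near} the remainder stays away from the LR, so it is compact and its charge is constant. The family contributes $-1/m$ to the sector $n=2m$, on the side of smaller $|\alpha|$ only. This proves the sum rule:

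\begin{theorem}\label{sum}
Assume (H1)--(H3), that all LRs are unstable and that no FPO is stable. Then, for any $\alpha$ that is not the angle of a LR,
\[W_n(\alpha)=\begin{cases}-2/n&\textrm{if $N=1$, $\ \alpha_-<\alpha<\alpha_+$ and $n$ is even,}\\ \ \ \ 0&\textrm{otherwise.}\end{cases}\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable FPOs and non-Kerr shadows}\label{stable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spacetimes without stable FPOs}

The LR theorem of~\cite{CBH} sets degenerate LRs aside, and we need a similar proviso. Call the spacetime \textit{non-degenerate} if no LR is marginal and the set of angles $\alpha$ of marginal FPOs contains no interval. This allows any countable set of bifurcations.

\begin{theorem}\label{main}
Consider a non-degenerate spacetime that satisfies (H1)--(H3) and has no stable FPO.
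\begin{itemize}
\item[(i)] If it is horizonless, it has no LR and no unstable FPO.
\item[(ii)] If it is a BH, it has exactly two LRs, at angles $\alpha_-<0<\alpha_+$. For each $\alpha\in(\alpha_-,\alpha_+)$ there is at least one proper FPO. At most one is unstable, and it has $\nu=2$. For other values of $\alpha$ there is no unstable proper FPO.
\end{itemize}
In particular, suppose only that (H1)--(H3) hold and that every FPO is unstable. Then a horizonless object has no FPO. The FPOs of a BH form a single smooth family, with exactly one orbit for each $\alpha\in[\alpha_-,\alpha_+]$, which ends at the two LRs.
\end{theorem}

\textit{Proof.} All LRs are unstable, so Theorem~\ref{thmLR} gives their number and Theorem~\ref{sum} applies. Call $\alpha$ \textit{regular} if $\mathcal P_\alpha$ contains no LR and no marginal FPO. Regular angles are dense.

At a regular angle every closed orbit is unstable, and hence isolated within its sector. Each sector is therefore finite. By~\eqref{types} and~\eqref{w}, an orbit of multiplicity $m$ in the $n$-th sector has charge $(-1)^{n+1}/m$. \textit{All charges in a sector have the same sign}, so a sector with $W_n=0$ is empty.

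This leaves only the even sectors, for $N=1$ and $\alpha_-<\alpha<\alpha_+$. An orbit with $\nu=2$ has $m=1$, since there is no orbit with $\nu=1$. From $W_2=-1$, there is exactly one. Its $m$-fold cover has charge $-1/m$, which is all of $W_{2m}$. Hence there is no other FPO, and the claims hold at regular angles.

By the implicit function theorem, an unstable proper FPO persists for all nearby $\alpha$, with the same $\nu$. Distinct ones remain distinct. A violation of the claims about unstable FPOs would thus also occur at a regular angle. Existence for every $\alpha\in(\alpha_-,\alpha_+)$ follows from $W_2\neq0$.

If every FPO is unstable, the spacetime is non-degenerate and every angle other than those of the LRs is regular. The unique orbit depends smoothly on $\alpha$. Near $\alpha_\pm$ it must be the one of section~\ref{near}. $\square$

\medskip
The family in the last statement is the analogue of the spherical orbits of Kerr, where $Y_0$ vanishes at the two turning points in latitude and produces the two caustics.

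\subsection{Non-linear stability}

Stability has so far meant linear stability. When it is not due to a LR, the bound~\eqref{bound} gives more.

Suppose that all LRs are unstable and that some FPO is stable, with caustic number $\nu_0\notin\mathbb Z$. By section~\ref{near}, the closed orbits with $\nu=\nu_0$ stay away from the LRs, so they form a compact set. Choose one with the largest $\alpha$. By~\eqref{types} the underlying FPO is stable, and it continues smoothly to larger $\alpha$. By maximality, $\nu$ is not constant along this continuation. Since $\tr M=2\cos\pi\nu$, the function $\nu(\alpha)$ is smooth, and $d\nu/d\alpha\neq0$ on some interval. For almost every $\alpha$ in that interval, $\nu/2$ is Diophantine.

Herman's last geometric theorem, proved in~\cite{FK}, implies that an elliptic fixed point of a smooth area preserving map of the plane is stable if its rotation number is Diophantine. No twist condition is needed. For these angles, a whole neighbourhood of the FPO in $\mathcal P_\alpha$ is trapped. Integrating over $\alpha$, we conclude:

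\begin{theorem}\label{KAM}
Assume (H1)--(H3), that all LRs are unstable and that some FPO is stable. Then, for almost every $\alpha$ in some interval, there is a FPO that is non-linearly stable at fixed impact parameter. The trapped set $\mathcal K$ has positive volume in $\mathcal P$.
\end{theorem}

By~\eqref{quad}, a non-degenerate minimum of $V$ also traps an open set of rays. In circular spacetimes $B=0$, and (H3) then excludes non-degenerate maxima. Hence, in a circular non-degenerate spacetime obeying (H1)--(H3), \textit{either the conclusions (i), (ii) of Theorem~\ref{main} hold or a positive phase space volume of light is trapped}.

\subsection{Shadow cusps and chaotic lensing}

Read in reverse, Theorem~\ref{main} detects stable orbits from unstable ones, which are the orbits with a sharp lensing signature. In a non-degenerate spacetime obeying (H1)--(H3), each of the following implies a stable FPO:
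\begin{itemize}
\item[(a)] an unstable FPO of any kind, if there is no horizon;
\item[(b)] two distinct unstable FPOs with the same $\alpha$;
\item[(c)] an unstable proper FPO with $\nu\neq2$;
\item[(d)] a transverse homoclinic orbit to an unstable proper FPO.
\end{itemize}
Case (d) is the standard mechanism of chaotic scattering. It reduces to (b), because it produces a horseshoe with infinitely many unstable periodic orbits in the same $\mathcal P_\alpha$~\cite[Sec.~6.5]{KH}.

Case (b) occurs whenever the shadow edge jumps between two branches of unstable FPOs at a common impact parameter. This is how the cusp of a BH with Proca hair arises~\cite{FPO,Review}. In that example a stable branch was found numerically between two unstable ones, although the LRs at the ends of the family are unstable. Under our assumptions, any cusp of this kind must be accompanied by stable FPOs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
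\section{A horizonless object without LRs}\label{example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that case (a) covers objects about which the LR theorems say nothing. Start from the charged dust star~\cite{Lemos}
\[ds^2=-\Phi^{-2}dt^2+\Phi^2(dr^2+r^2d\Omega^2),\qquad\Phi=1+\frac{3\sqrt6}{2s},\quad s=\sqrt{1+r^2}.\]
Its source is a Maxwell field together with dust of density $-\nabla^2\Phi/(4\pi\Phi^3)>0$, where $\nabla^2$ is the flat Laplacian. The dominant energy condition therefore holds strictly everywhere. Put $u=\log r$ and $F_0=r^2\Phi^4$, and let a prime denote $d/du$. Then
\[F_0'=2r^2\Phi^3\,\frac{(s-\sqrt6)^2\,(s+\sqrt6/2)}{s^3}.\]
This is positive except for a double zero at $u_0=\log\sqrt5$, a degenerate photon sphere.

Choose a smooth compactly supported function $h(u)$ equal to $u-u_0$ near $u_0$. With $\eta_0^2=F_0(u_0)/2$, consider
\[ds^2=\Phi^{-2}\left[-dt^2+F\left(du^2+d\theta^2+\frac{\sin^2\theta\,d\varphi^2}{1+G\sin^2\theta}\right)\right],\qquad
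F=F_0-\varepsilon h,\quad G=-\frac{\varepsilon h}{\eta_0^2}.\]
This metric is regular on the axis, because $\sin^2\theta\,d\varphi$ is a smooth 1-form. It is a compactly supported perturbation of the star. For small $\varepsilon>0$, its Einstein tensor still obeys the dominant energy condition strictly, and (H1)--(H3) hold.

The potentials satisfy $H_\pm^2=(\sin^{-2}\theta+G)/F$. A LR would have to lie on the equator, at a zero of
\[(1+G)F'-G'F=(1+G)F_0'+\varepsilon h'\left(F/\eta_0^2-1-G\right).\]
Near $u_0$ the first term is non-negative and the second is close to $\varepsilon$. On the rest of the support of $h$, the first term dominates for small $\varepsilon$, and outside it the expression is $F_0'>0$. So there is \textit{no LR}.

On the other hand, the null motion separates. Rescaling to $E=1$,
\[p_\theta^2+\frac{\eta^2}{\sin^2\theta}=\Lambda,\qquad p_u^2=F-\eta^2G-\Lambda.\]
In the parameter $\tau$ defined by $du/d\tau=p_u$, the radial equation near $u_0$ is
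\[2\,\frac{d^2u}{d\tau^2}=F_0'(u)-\varepsilon\left(1-\eta^2/\eta_0^2\right).\]
For each $|\eta|<\eta_0$ it has two equilibria, one on either side of $u_0$. Both have $\Lambda\simeq2\eta_0^2>\eta^2$, so the polar motion is allowed and has period $2\pi/\sqrt\Lambda$. These are two proper FPOs. The outer one has $F_0''>0$ and is unstable. The inner one has a small non-zero radial frequency and is stable. Their charges~\eqref{w} are $-1$ and $+1$, and they annihilate at $|\eta|=\eta_0$, at an inclination close to $45^\circ$, without ever becoming equatorial.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and final remarks}\label{concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

FPO families carry a topological charge, as hoped for in~\cite{Review}, once they are sorted by caustic number. Focusing keeps each sector compact, and unstable orbits in the same sector cannot cancel each other. As a result, a horizonless object cannot have FPOs that are all unstable. A BH can, but only if they are arranged as in Kerr. Since (H3) concerns null geodesics alone, the same conclusions apply in any metric theory of gravity in which it holds.

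Some questions remain open. We expect non-degeneracy to be a generic property, but have not proved it. If it is dropped, conditions (a)--(d) imply a stable FPO, a marginal LR, or marginal FPOs over a whole interval of impact parameters. We have not classified the non-periodic trapped rays, and for exotic LRs we have shown linear stability only. Finally, these are statements about geodesics. Whether the stored light destabilises a given object depends on its non-linear dynamics.

\end{document}
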